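\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\frob}{\mathrm{Frob}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
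\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cha}{Char}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Explicit twisted Siegel-Weil formulas]{Explicit twisted Siegel-Weil formulas for $\GL_2$ over quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/E$ and $E/k$ be quadratic extensions of number fields. We determine all Hecke characters of $K$ whose cuspidal twisted theta integrals are Doi-Naganuma lifts. For these characters we prove a twisted Siegel-Weil formula in which the matching Schwartz functions are given in closed form at every finite place, whatever the ramification. In particular, every non-Galois quartic CM field has such a formula, for exactly one non-trivial character of its norm one torus. This removes the hypothesis on the field from a theorem of M.~Zhang and solves the explicit matching problem posed there. It also shows that equality of central characters, which was expected to suffice for such a formula, does not suffice.
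\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Siegel-Weil formula evaluates the average of a theta kernel over an orthogonal group as an Eisenstein series \cite{Weil65}. A twisted Siegel-Weil formula concerns the average against a non-trivial automorphic character, and identifies it with a theta lift of a different origin. Snitz \cite{Snitz} proved such a formula for $\mathrm{O}(3)$, with an explicit transfer of Schwartz functions, and Gan \cite{Gan08} found an analogue for cubic division algebras. Recently Zhang \cite{Zhang} obtained one for $\mathrm{O}(2)$ over a real quadratic field. Its other side is the Doi-Naganuma lift \cite{DN69,Kudla78} of Hecke's integral. In this paper we find the exact range of validity of Zhang's formula and make it explicit.

Let $k$ be a number field with adele ring $\A$, and let $G=\SL_2$. Let $E/k$, $K/E$ and $F/k$ be quadratic field extensions. The conjugation of $K/E$ is written $x\mapsto\bar x$, and those of $E/k$ and $F/k$ are written $x\mapsto x'$. Let $\chi$ and $\rho$ be unitary Hecke characters of $K$ and $F$, and put
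\[
\chi^-(x)=\chi(x/\bar x),\qquad \rho^-(x)=\rho(x/x').
\]
We assume throughout that $\chi^-\ne1$ and $\rho^-\neq1$. This says that $\chi$ and $\rho$ are non-trivial on the norm one tori $[K^1]$ and $[F^1]$.

For $\phi\in\Sc(\A_K)$ and $\Xi\in\Sc(\A_F)$, the norm forms give the twisted theta integral and Hecke's integral
\[
\theta_\chi(h,\phi)=\int_{[K^1]}\theta_K(h,\beta,\phi)\chi(\beta)\,d\beta,\qquad
\theta_\rho(g,\Xi)=\int_{[F^1]}\theta_F(g,\lambda,\Xi)\rho(\lambda)\,d\lambda .
\]
They extend from $G$ to cusp forms on $\GL_2(\A_E)$ and $\GL_2(\A)$, which lie in the dihedral cuspidal representations $\pi_\chi$ and $\pi_\rho$ (see Section \ref{sec:theta}). For $a\in\A^\times$ let $t(a)=\diag(a,1)$ and
\[
\theta_{\rho,a}(g,\Xi)=|a|^{1/2}\theta_\rho(g\,t(a)^{-1},\Xi).
\]
If $a\in k^\times$, this is Hecke's integral for the quadratic space $(F,a\Nm)$.

Let $V$ be the space of matrices $X=\smat{x}{z'}{z}{y}$ with $x,y\in k$ and $z\in E$, with quadratic form $\det X$. We write $X=(x,y,z)$. An element $h\in\GL_2(E)$ acts by $h\cdot X=hX\,{}^th'$. The Doi-Naganuma lift of a cusp form $f$ on $\GL_2(\A)$ is
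\[
I(h,\varphi,f)=\int_{[G]}\theta_V(gg_h,h,\varphi)f(gg_h)\,dg,\qquad h\in\GL_2(\A_E),\quad \varphi\in\Sc(V(\A)),
\]
where $g_h\in\GL_2(\A)$ is any element of determinant $\Nm\det h$. For $f=\theta_{\rho,a}(\cdot,\Xi)$ we denote the lift by $I_a(h,\varphi,\Xi,\rho)$. Let $\Theta(\pi_\rho)$ be the span of all these functions.

In \cite[Theorems 1.1 and 1.2]{Zhang}, the base field is $\Q$, and $K$ is a non-Galois quartic CM field that is assumed to lie in a suitable Galois extension $M_{32}/\Q$ with group $(\Z/4\Z)^2\rtimes\Z/2\Z$. For one pair of characters built from $M_{32}$, it is shown there that $\Theta(\pi_\rho)=\pi_\chi$, so that twisted theta integrals are lifts of Hecke's integrals. The Schwartz functions are not specified at the ramified places. Two problems are left open there: to extend the theorem to all pairs with matching central characters, and to find the matching functions explicitly. We settle both.

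Call $(\chi,\rho)$ \emph{compatible} if, as representations of the Weil group of $E$,
\begin{equation}\label{eq:compatible}
\Ind_K^E\chi\cong\Res_E\Ind_F^k\rho .
\end{equation}

\begin{theorem}[Twisted Siegel-Weil formulas]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item The pair $(\chi,\rho)$ is compatible.
\item For every $\phi\in\Sc(\A_K)$ there are $\varphi\in\Sc(V(\A))$, $\Xi\in\Sc(\A_F)$ and a finite set $A\subset\A^\times$ such that
\begin{equation}\label{eq:TSW}
\theta_\chi(h,\phi)=\sum_{a\in A}I_a(h,\varphi,\Xi,\rho),\qquad h\in\GL_2(\A_E).
\end{equation}
\item Some non-zero $\theta_\chi(\cdot,\phi)$ lies in $\Theta(\pi_\rho)$.
\item $\Theta(\pi_\rho)=\pi_\chi$.
\end{enumerate}
\end{theorem}

The sum over $a$ is necessary, also in the setting of \cite{Zhang}; see Remark \ref{rem:scaling}.

We now describe the matching functions. Let $v$ be a finite place of $k$, with uniformizer $\varpi$, residue field of order $q$ and different $\fd_v$. For $\phi_v\in\Sc(K_v)$ define the orbital integral
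\begin{equation}\label{eq:orbital}
O_\chi(\alpha,\phi_v)=\int_{\beta\in K_v,\ \beta\bar\beta=\alpha}\phi_v(\bar\beta)\chi(\beta)\,d\beta,\qquad\alpha\in E_v^\times .
\end{equation}
The additive character $\psi$, the Weil representation $\omega$ and all measures are fixed in Section \ref{sec:weil}. Let $\fp\mid v$ be a prime of $E$ of norm $q_\fp$. Let $\varpi_\fp\in E_v^\times$ be a uniformizer at $\fp$, with other component $1$ if $v$ splits. Put $T_\fp\phi_v(x)=q_\fp^{-1}\phi_v(\varpi_\fp x)$. If $\fp$ does not split in $K$, let
\begin{equation}\label{eq:R1}
R_\fp=\frac12+\frac{T_\fp-T_\fp^{-1}}{2(q_\fp-q_\fp^{-1})}.
\end{equation}
If $\fp$ splits, write $\chi_\fp=(\chi_1,\chi_2)$, $\zeta=\chi_1(\varpi_\fp)/\chi_2(\varpi_\fp)$ and $s=\zeta+\zeta^{-1}\in[-2,2]$, and let
\begin{equation}\label{eq:R2}
R_\fp=\frac12+\frac{s(q_\fp^2+q_\fp^{-2})(T_\fp-T_\fp^{-1})-(q_\fp+q_\fp^{-1})(T_\fp^2-T_\fp^{-2})}{2(q_\fp-q_\fp^{-1})\big((q_\fp+q_\fp^{-1})^2-s^2\big)}.
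\end{equation}
For a set $J$ of primes of $E$ above $v$, let $w_J\in G(E_v)$ be $w=\smat{}{1}{-1}{}$ at the primes in $J$ and $1$ at the others. Put
\begin{equation}\label{eq:PhiJ}
\Phi_J(\alpha)=O_\chi\big(\alpha,R\,\omega(w_J)\phi_v\big),\qquad R=\prod_{\fp\mid v}R_\fp .
\end{equation}
We will see that $\Phi_J\in C_c^\infty(E_v^\times)$. Finally, for $\Phi\in C_c^\infty(E_v^\times)$ and integers $c,d\geq1$ define
\begin{align}
\varphi^{(c)}_\Phi(x,y,z)&=q^c(1-q^{-2})|\fd_v|^{1/2}\,\psi(-x)\cha(\varpi^{-c}\fd_v^{-1})(x)\,\cha(\varpi^c\Oc_v)(y)\,\Phi(z),\label{eq:elem}\\
\Xi^{(d)}(\lambda')&=\rho(\lambda)^{-1}\cha(\Omega_d)(\lambda).\label{eq:Xi}
\end{align}
Here $\Omega_d$ is the set of $\lambda\in F_v^\times$ with $|\ord_v\Nm\lambda|\le d$. If $F_v=k_v\times k_v$, we require in addition that the first component of $\lambda$ be a unit.

\begin{theorem}[Explicit matching]\label{thm:explicit}
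Let $(\chi,\rho)$ be compatible and $\phi=\phi_\infty\otimes\bigotimes_{v<\infty}\phi_v$. Then \eqref{eq:TSW} holds with $\varphi=\otimes\varphi_v$, $\Xi=\otimes\Xi_v$ and $A=\prod A_v$, chosen as follows.
\begin{enumerate}
\item Suppose that $v\nmid 2$ is finite, that $K,F,\chi,\rho,\psi$ are unramified at $v$, and that $\phi_v=\cha(\Oc_{K,v})$. Take $\varphi_v=\cha(\Oc_v^2\oplus\Oc_{E,v})$, $\Xi_v=\cha(\Oc_{F,v})$ and $A_v=\{1\}$.
\item At any other finite place, let $A_v$ be a set of representatives of $k_v^\times/\Nm F_v^\times$, and take
\begin{equation}\label{eq:explicit}
\varphi_v(X)=\sum_J\varphi^{(c)}_{\Phi_J}(w_J\cdot X),\qquad\Xi_v=\Xi^{(d)}.
\end{equation}
Any sufficiently large $d$, and then any sufficiently large $c$, may be used. The exact conditions are \eqref{eq:cd} for each $\Phi_J$.
\item If $K/E$ is a CM extension and $\phi_\infty$ is a polynomial times the Gaussian, take $A_\infty=\{1\}$ and the polynomial multiples of Gaussians given in Proposition \ref{prop:CM}. In general, take the data whose existence is proved in Proposition \ref{prop:arch}.
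\end{enumerate}
\end{theorem}

The sum in \eqref{eq:explicit} has two or four terms. No condition is placed on $\phi_v$, on the residue characteristic, or on the ramification of the fields and characters.

The characters that occur can be listed completely. We write $\chi_{L_2/L_1}$ for the character of a quadratic extension $L_2/L_1$.

\begin{theorem}[Classification]\label{thm:class}\
\begin{enumerate}
\item Suppose $K/k$ is not Galois. Let $M$ be its Galois closure, and let $F_K\subset M$ be the quadratic extension of $k$ over which $M$ is cyclic. Then $(\chi,\rho)$ is compatible if and only if
\[
F=F_K\qquad\text{and}\qquad\chi\circ\Nm_{M/K}=\rho\circ\Nm_{M/F}.
\]
A compatible pair always exists. It is unique up to Galois conjugation of either character and simultaneous twisting by a Hecke character of $k$. It satisfies $\chi^-=\chi_{M/K}$, and $\rho^-$ is a quartic character that cuts out $M/F$.
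\item Suppose $K/k$ is biquadratic. Then $\chi$ belongs to a compatible pair if and only if $\chi=\rho\circ\Nm_{K/F}$ for a quadratic subextension $F\ne E$ of $K/k$ and some $\rho$.
\item Suppose $K/k$ is cyclic. Then there is no compatible pair.
\end{enumerate}
\end{theorem}

Replacing Hecke's integral by other cusp forms gives no further cases.

\begin{theorem}[Optimality]\label{thm:optimal}
If $\chi$ belongs to no compatible pair, then no non-zero $\theta_\chi(\cdot,\phi)$ is a finite sum of Doi-Naganuma lifts of cusp forms. If $K/k$ is not Galois and $\chi^-\ne\chi_{M/K}$, the same is true of the restrictions to $G(\A_E)$.
\end{theorem}

On $G(\A_E)$ the integral $\theta_\chi$ depends only on $\chi^-$. So every non-Galois quartic CM field has a twisted Siegel-Weil formula for exactly one non-trivial character of $[K^1]$. This includes fields such as $\Q\big(\sqrt{-4-\sqrt{13}}\big)$, for which $M_{32}$ does not exist (Remark \ref{rem:zhang}).

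It also follows that the expectation about central characters in \cite{Zhang} fails for every non-Galois $K$. Let $(\chi,\rho)$ be compatible, and let $\epsilon$ be a Hecke character of $K$ that is trivial on $\A_E^\times$ and has $\epsilon^4\ne1$. Then $\pi_{\chi\epsilon}$ has the same central character as $\Theta(\pi_\rho)$. But $(\chi\epsilon)^-=\chi_{M/K}\epsilon^2$, so Theorem \ref{thm:optimal} applies to $\chi\epsilon$.

It is well known that the theta lift attached to $V$ realizes quadratic base change at the level of representations; see Kudla \cite{Kudla78}, Cognet \cite{Cognet85} and Roberts \cite{Roberts99,Roberts01}. The equivalence of (1) and (4) in Theorem \ref{thm:main} is an instance of this. The points of the present paper are the explicit identity and the determination of its range. For characters coming from $M_{32}$, an isomorphism of the form \eqref{eq:compatible} goes back to Li \cite{Li16}. The case $\chi^-=1$, which we exclude, concerns Eisenstein series. For Galois quartic CM fields it was treated by Bruinier, Li and Yang \cite{BLY22} and by Li and Zhang \cite{LZ25}. At the ramified places these papers prove that matching data exist, and \cite{LZ25} writes them down for certain sections of square-free level.

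\subsection*{Proof Strategy}
As in \cite{Snitz,Zhang}, we compare Whittaker functions. There are three steps. First, two local Whittaker functions that agree on the torus $t(E_v^\times)$ agree everywhere. We prove this by the density argument from Piatetski-Shapiro's proof of strong multiplicity one \cite{PS79}. Second, any compactly supported function on the torus is attained by the lift with the data \eqref{eq:elem} and \eqref{eq:Xi}. Third, the operators $R_\fp$ form a partition of unity,
\[
R_\fp+\omega(w)^{-1}R_\fp\,\omega(w)=1,
\]
and $R$ makes the restriction to the torus compactly supported. This is a constructive form of the fact that a Kirillov model is spanned by the compactly supported functions and their Weyl translates \cite[\S2]{JL70}. The classification is read off from the adjoint representation. In the non-Galois case $\pi_\chi$ is dihedral with respect to three quadratic extensions, a phenomenon studied in \cite{LL79}.

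\subsection*{Outlook and generalization}
At infinity our formula is explicit for CM extensions and polynomial multiples of the Gaussian, which is the case used for CM values in \cite{Zhang}. For other archimedean data we prove existence only. It would also be natural to seek explicit formulas when $V$ is anisotropic, where Whittaker functions are not available.

\medskip
Section \ref{sec:prelim} proves Theorem \ref{thm:class} and fixes conventions. Section \ref{sec:theta} computes the Whittaker functions of both sides. The other three theorems are proved in Section \ref{sec:TSW}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Extension of number fields and characters}
We identify Hecke characters with characters of Weil groups \cite{Tate79}, and put $r_\chi=\Ind_K^E\chi$ and $r_\rho=\Ind_F^k\rho$. These are irreducible, because $\chi^-$ and $\rho^-$ are non-trivial. Let $\sigma$ generate $\Gal(E/k)$. We use two standard facts.

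\begin{enumerate}
\item[(W1)] Unitary representations of a global Weil group with the same Frobenius traces at almost all places are isomorphic. Indeed, $\dim\Hom(r_1,r_2)$ is the order of the pole of $L(s,r_1^\vee\otimes r_2)$ at $s=1$.
\item[(W2)] Let $r$ be irreducible of dimension two, and let $\Ad r$ be the representation on endomorphisms of trace zero. A character occurs in $\Ad r$ if and only if it has order two and $r$ is induced from the corresponding quadratic extension. Moreover $\det\Ad r=1$, and $\Ad r_\rho=\chi_{F/k}\oplus\Ind_F^k\rho^-$.
\end{enumerate}

Put $\tau=\Ind_E^k\chi_{K/E}$. Suppose $K/k$ is not Galois, that is, $\chi_{K/E}^\sigma\neq\chi_{K/E}$. Then $\Gal(M/k)$ is dihedral of order $8$, and $\tau$ is its irreducible two-dimensional representation. Hence
\begin{equation}\label{eq:tau}
\det\tau=\chi_{F_K/k},\qquad\tau\cong\Ind_{F_K}^k\kappa,\qquad \chi_{K/E}^\sigma\circ\Nm_{K/E}=\chi_{M/K},
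\end{equation}
where $\kappa^{\pm1}$ are the two quartic characters of $\Gal(M/F_K)$. Also $F_K\ne E$.

\begin{lemma}\label{lem:galois}
Let $r$ be a representation of the Weil group of $k$ with $\Res_Er\cong r_\chi$.
\begin{enumerate}
\item If $K/k$ is Galois, then it is biquadratic. Moreover $r\cong r_\rho$, where $F\ne E$ is a quadratic subextension of $K/k$ and $\chi=\rho\circ\Nm_{K/F}$.
\item If $K/k$ is not Galois, then $\Ad r\cong\chi_{F_K/k}\oplus\tau$. Thus $r$ is induced from $F_K$ and from no other quadratic extension.
\end{enumerate}
\end{lemma}

\begin{proof}
The character $\chi_{K/E}$ occurs in $\Ad r_\chi$. By Frobenius reciprocity, $\Hom(\tau,\Ad r)\ne0$. If $K/k$ is not Galois, then $\tau$ is irreducible, and (2) follows from (W2) and \eqref{eq:tau}.

If $K/k$ is Galois, then $\tau$ is the sum of the two characters of $\Gal(K/k)$ that extend $\chi_{K/E}$. One of them occurs in $\Ad r$. By (W2) it cuts out a quadratic extension $F\subset K$, necessarily different from $E$, and $r\cong r_\rho$ for some $\rho$. Then $r_\chi\cong\Ind_K^E(\rho\circ\Nm_{K/F})$. So $\chi=\rho\circ\Nm_{K/F}$, after conjugating $\rho$ if necessary.
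\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Parts (2) and (3) follow from Lemma \ref{lem:galois}(1) and Mackey's formula. Suppose that $K/k$ is not Galois.

Let $(\chi,\rho)$ be compatible. Lemma \ref{lem:galois}(2) gives $F=F_K$ and $\Ind_F^k\rho^-\cong\tau$, so $\rho^-=\kappa^{\pm1}$. Since $\Res_M\Ad r_\rho$ is trivial, $\Res_Mr_\rho$ is scalar. Hence $\chi\circ\Nm_{M/K}=\rho\circ\Nm_{M/F}$. Uniqueness follows too: $\rho^-$ determines $\rho$ up to a twist from $k$, and $r_\chi$ determines $\chi$ up to conjugation.

Conversely, let $F=F_K$ and $\xi=\chi\circ\Nm_{M/K}=\rho\circ\Nm_{M/F}$. The central involution of $\Gal(M/k)$ fixes $F$, so it fixes $\xi$. It induces the conjugation of $K/E$. Therefore $\chi^-\circ\Nm_{M/K}=1$, and so $\chi^-=\chi_{M/K}$. Thus $\chi\chi_{M/K}$ is the conjugate of $\chi$, and $\Ind_M^E\xi\cong r_\chi\oplus r_\chi$. As $\xi$ occurs in $\Res_Mr_\rho$, we get $\Hom(r_\chi,\Res_Er_\rho)\ne0$. This gives \eqref{eq:compatible}.

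For existence, let $F=F_K$. We have $\det\Ind_F^k\kappa=\chi_{F/k}\cdot\kappa|_{\A^\times}$, so $\kappa$ is trivial on $\A^\times$ by \eqref{eq:tau}. The map $x\mapsto x/x'$ identifies $\A_F^\times/F^\times\A^\times$ with the compact subgroup $[F^1]$ of $\A_F^\times/F^\times$. Extending the resulting character of $[F^1]$, we obtain $\rho$ with $\rho^-=\kappa$. Then
\[
\Ad\Res_Er_\rho\cong\chi_{EF/E}\oplus\chi_{K/E}\oplus\chi_{K/E}^\sigma .
\]
There is no trivial summand, so $\Res_Er_\rho$ is irreducible. By (W2) it is induced from $K$.
\end{proof}

\begin{remark}\label{rem:zhang}
Our $K,E,M$ are called $\widetilde K_4,\widetilde F_2,M_8$ in \cite{Zhang}. The action of $h$ on $V$ used there is ours divided by $\Nm\det h$, which has the effect of replacing $\pi_\rho$ by $\pi_{\rho^{-1}}$. The characters $\chi$ and $\rho^{-1}$ of \cite{Zhang} both send the generator $(1,1,0)$ of $\Gal(M_{32}/M)$ to $i$. So they form a compatible pair.

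The extension $M_{32}/K$ is required to be cyclic of degree $8$ and to contain $M$. This is a real restriction. Let $K=\Q\big(\sqrt{-4-\sqrt{13}}\big)$, so that $M=K\big(\sqrt{-4+\sqrt{13}}\big)$. The prime $(4-\sqrt{13})$ of $E$ has norm $3$ and splits in $K$, and the primes above it ramify in $M$. They would be totally and tamely ramified in $M_{32}/K$. This is impossible, since $8\nmid 3-1$.
\end{remark}

\subsection{Weil representation for $\GL_2$}\label{sec:weil}
Except in Proposition \ref{prop:CM}, we treat the archimedean places of $k$ together as one place $\infty$, with $k_\infty=k\otimes_\Q\R$. Let $\psi$ be the standard additive character of $\A_\Q$, with $\psi_\infty(x)=e^{2\pi ix}$, composed with $\tr_{k/\Q}$. Over $E$ we use $\psi_E=\psi\circ\tr_{E/k}$. Write $m(a)=\diag(a,a^{-1})$, $n(b)=\smat1b{}1$ and $N=\{n(b)\}$.

For a quadratic space $(V_0,Q)$ of dimension $2n$ with discriminant character $\chi_{V_0}$, the Weil representation of $G$ satisfies
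\[
\omega(m(a))\varphi(x)=\chi_{V_0}(a)|a|^n\varphi(ax),\qquad\omega(n(b))\varphi(x)=\psi(bQ(x))\varphi(x),
\]
and $\omega(w)$ is the Fourier transform times the Weil index. For a similitude $h$ with factor $\nu$, and $g\in\GL_2$ with $\det g=\nu$, we put, as in \cite{HK92},
\[
L(h)\varphi(x)=|\nu|^{-n/2}\varphi(h^{-1}x),\qquad\omega(g,h)=\omega\big(g\diag(1,\nu^{-1})\big)L(h).
\]
This is a representation of the group of such pairs $(g,h)$. The theta kernel $\theta_{V_0}(g,h,\varphi)=\sum_{x\in V_0}\omega(g,h)\varphi(x)$ is left invariant under the rational pairs.

Measures are chosen as follows. Additive measures are self-dual. On the local norm one groups, the maximal compact subgroup has volume one at finite places, $\C^1$ has volume one, and $\R^\times$ carries $dt/|t|$. The fibres of the norm carry the translated measures. Put $e=(0,1)$, and identify $N(k_v)\backslash G(k_v)$ with a dense open subset of $k_v^2$ by $g\mapsto eg$. We use the Haar measure of $k_v^2$ for which $eG(\Oc_v)$ has volume one at finite places, and $d\eta_1d\eta_2/2\pi$ at real places. The remaining archimedean measures are arbitrary Haar measures. Global measures are products of local ones.

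\subsubsection{Mixed model}
For a local or global Schwartz function on $V$, let
\[
\Fc\varphi(\eta;z)=\int\varphi(x,\eta_1,z)\psi(x\eta_2)\,dx,\qquad\eta=(\eta_1,\eta_2).
\]
Let $\omega_0$ be the Weil representation of $(E,-\Nm)$. For $g\in G$, $b\in E$ and $\alpha\in E^\times$, locally or adelically, we have
\begin{align}
\Fc(\omega(g)\varphi)(\eta;\cdot)&=\omega_0(g)\big[\Fc\varphi(\eta g;\cdot)\big],\label{eq:m1}\\
\Fc(L(n(b))\varphi)(0,\eta_2;z)&=\psi_E(\eta_2bz)\,\Fc\varphi(0,\eta_2;z),\label{eq:m2}\\
\Fc(L(m(\alpha))\varphi)(\eta;z)&=|\Nm\alpha|\,\Fc\varphi(\Nm(\alpha)\eta;z\alpha/\alpha'),\label{eq:m3}\\
\Fc\big(\omega(t(\Nm\alpha),t(\alpha))\varphi\big)(e;z)&=|\Nm\alpha|\,\Fc\varphi(e;\alpha z).\label{eq:m4}
\end{align}
The first formula is checked on the generators $m(a),n(b),w$. The others follow from
\begin{gather*}
n(b)\cdot(x,y,z)=(x+\tr(bz)+\Nm(b)y,\ y,\ z+b'y),\\
m(\alpha)\cdot(x,y,z)=(\Nm(\alpha)x,\ y/\Nm\alpha,\ z\alpha'/\alpha),\qquad t(\alpha)\cdot(x,y,z)=(\Nm(\alpha)x,\ y,\ \alpha'z).
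\end{gather*}

\subsection{Representations at infinity}
A Casselman-Wallach representation is a smooth admissible Fr\'echet representation of moderate growth and finite length. Such a representation is generated by its Harish-Chandra module as an abstract module over the Schwartz algebra of the group \cite[\S11.8]{Wallach92}, \cite{BK14}.

\begin{lemma}\label{lem:CW}
Let $\Pi$ be an irreducible Casselman-Wallach representation of $\GL_2(E_\infty)$. A non-zero subspace $\Mm\subset\Pi$ that is stable under $\GL_2(E_\infty)$ and under the Schwartz algebra $\Sc(G(E_\infty))$ equals $\Pi$.
\end{lemma}

\begin{proof}
The center and $G(E_\infty)$ generate a subgroup of finite index. So $\Pi$ is also a Casselman-Wallach representation of $G(E_\infty)$, with the same finite vectors. Consider the span of the vectors $\Pi(\delta)x$, where $x\in\Mm$ and $\delta\in C_c^\infty(G(E_\infty))$ is left finite under the standard maximal compact subgroup. This span lies in $\Mm$, and it is a non-zero Harish-Chandra submodule for $\GL_2(E_\infty)$. By irreducibility it contains all finite vectors. Now apply the result just quoted to $G(E_\infty)$.
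\end{proof}

\section{Theta integrals and Whittaker functions}\label{sec:theta}

For a function $D$ on $\GL_2(E)\backslash\GL_2(\A_E)$ we write
\[
W_D(h)=\int_{E\backslash\A_E}D(n(b)h)\psi_E(-b)\,db,\qquad D_N(h)=\int_{E\backslash\A_E}D(n(b)h)\,db .
\]
The Fourier coefficient of index $\alpha\in E^\times$ is $W_D(t(\alpha)h)$. We use the same notation over $k$.

\subsection{Twisted theta integral}
If $\det h=\beta_0\bar\beta_0$ with $\beta_0\in\A_K^\times$, put
\[
\theta_\chi(h,\phi)=\int_{[K^1]}\theta_K(h,\beta\beta_0,\phi)\chi(\beta\beta_0)\,d\beta .
\]
Extend this function by left invariance under $\GL_2(E)$, and then by zero. Its constant term vanishes, because $\chi^-\ne1$. It lies in $\pi_\chi$, the space of smooth vectors of the irreducible cuspidal representation attached to $r_\chi$ \cite[\S12]{JL70}, \cite[\S13]{HK91}.

Only vectors of norm one contribute to the Whittaker function. Unfolding, as in \cite[Section 4.1]{Zhang}, shows that for $\phi=\otimes\phi_v$ the Whittaker function is $\prod_vW_{\phi_v}(h_v)$, where
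\[
W_{\phi_v}(h)=\int_{\beta\bar\beta=\det h}\omega(h,\beta)\phi_v(1)\chi(\beta)\,d\beta,\qquad h\in\GL_2(E_v).
\]
An integral over the empty set is zero. The function $W_{\phi_v}$ lies in the Whittaker model of $\pi_{\chi,v}$ and has central character $\det r_\chi$. The map $\phi_v\mapsto W_{\phi_v}$ is $G(E_v)$-equivariant. Since $\omega(t(\alpha),\beta)\phi_v(1)=|\Nm\alpha|^{1/2}\phi_v(\bar\beta)$, we have
\begin{equation}\label{eq:kirillov}
W_{\phi_v}(t(\alpha))=|\Nm\alpha|^{1/2}O_\chi(\alpha,\phi_v).
\end{equation}
Here and below, \eqref{eq:orbital} is also used at $\infty$.

Call a finite place $v\nmid2$ \emph{good} if $K,F,\chi,\rho,\psi$ are unramified at $v$. At a good place, denote the three characteristic functions in Theorem \ref{thm:explicit}(1) by $\phi_v^0,\varphi_v^0,\Xi_v^0$. For a matrix with eigenvalues $\xi_1,\xi_2$, let $H_n=\sum_{i=0}^n\xi_1^i\xi_2^{n-i}$, with $H_n=0$ for $n<0$. The function $W_{\phi^0_v}$ is right invariant under $\GL_2(\Oc_{E,v})$. By \eqref{eq:kirillov},
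\begin{equation}\label{eq:spherical}
W_{\phi_v^0}(t(\alpha))=|\Nm\alpha|^{1/2}\prod_{\fp\mid v}H_{\ord_\fp\alpha}\big(r_\chi(\frob_\fp)\big).
\end{equation}

\subsection{Hecke's integral}
The same discussion applies to $F/k$ and $\rho$, and defines $W_{\Xi_v}$ and $O_\rho$. For a finite set $A_v\subset k_v^\times$ put
\[
W_{\Xi_v,A_v}(g)=\sum_{a\in A_v}|a|^{1/2}W_{\Xi_v}(g\,t(a)^{-1}).
\]
Then
\begin{equation}\label{eq:heckeW}
W_{\Xi_v,A_v}(t(y))=|y|^{1/2}\sum_{a\in A_v}O_\rho(y/a,\Xi_v).
\end{equation}
If $A=\prod A_v$, with $A_v=\{1\}$ for almost all $v$, then $\sum_{a\in A}\theta_{\rho,a}(\cdot,\otimes\Xi_v)$ has Whittaker function $\prod_vW_{\Xi_v,A_v}$. The span of all $\theta_{\rho,a}(\cdot,\Xi)$ is stable under right translation, because $\GL_2(\A)=t(\A^\times)G(\A)$.

\subsection{Doi-Naganuma lift}
For a local or global $\psi$-Whittaker function $W$ of moderate growth, define
\[
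\Lambda(h;\varphi,W)=\int_{N\backslash G}\Fc\big(\omega(gg_h,h)\varphi\big)(e;1)\,W(gg_h)\,dg .
\]
By \eqref{eq:m1},
\begin{equation}\label{eq:iwasawa}
\Fc(\omega(m(b))\varphi)(e;z)=\chi_{E/k}(b)|b|\,\Fc\varphi(0,b^{-1};bz).
\end{equation}
For invertible $z$, this decreases rapidly as $|b|\to0$ and as $|b|\to\infty$. So the local integral converges absolutely and is continuous in $\varphi$. The global integrand is supported on $N(k_v)G(\Oc_v)$ at almost all $v$. Hence the global integral converges too, and it is the product of the local ones for factorizable data.

The integral does not depend on the choice of $g_h$. It follows that
\begin{equation}\label{eq:equiv}
\Lambda(hh_0;\varphi,W)=\Lambda\big(h;\omega(g_{h_0},h_0)\varphi,W(\cdot\,g_{h_0})\big).
\end{equation}
In particular, $h_0\in G(E_v)$ acts on $\varphi$ alone, through $L(h_0)$. For a central element $h_0=\alpha$ we may take the scalar $g_{h_0}=\Nm\alpha$, and then $\omega(g_{h_0},h_0)=1$. So the central character of $\Lambda$ is that of $W$ composed with $\Nm_{E/k}$. The same statements hold for $I$. In particular, $\Theta(\pi_\rho)$ is stable under $\GL_2(\A_E)$.

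\begin{proposition}\label{prop:unfold}
Let $f$ be a cusp form and $I=I(\cdot,\varphi,f)$. Then $W_I=\Lambda(\cdot;\varphi,W_f)$, and
\begin{equation}\label{eq:constant}
I_N(h)=\int_{[G]}\sum_{z\in E}\Fc\big(\omega(gg_h,h)\varphi\big)(0;z)\,f(gg_h)\,dg .
\end{equation}
Moreover, $I_N(m(b)h)=|b|^2I_N(h)$ for $b\in\A^\times$.
\end{proposition}

\begin{proof}
By equivariance we may take $h=1$. Poisson summation and \eqref{eq:m1} give
\[
\theta_V(g,1,\varphi)=\sum_{z\in E}\Fc(\omega(g)\varphi)(0;z)+\sum_{\gamma\in N(k)\backslash G(k)}\ \sum_{z\in E}\Fc(\omega(\gamma g)\varphi)(e;z).
\]
The sum over $\gamma$ converges absolutely with moderate growth in $g$, and $f$ decreases rapidly. So we may unfold. By \eqref{eq:m2}, $I(n(b))$ is the right side of \eqref{eq:constant} plus
\[
\int_{N(k)\backslash G(\A)}\sum_{z\in E}\psi_E(bz)\,\Fc(\omega(g)\varphi)(e;z)\,f(g)\,dg .
\]
Left translation of $g$ by $n(x)$ multiplies $\Fc(\omega(g)\varphi)(e;z)$ by $\psi(-x\Nm z)$. So the term $z=0$ vanishes by cuspidality, and the term $z=1$ gives $\Lambda(1;\varphi,W_f)$. The last assertion follows from \eqref{eq:m3}.
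\end{proof}

\subsubsection{Values on the torus}
Take $h=t(\alpha)$ and $g_h=t(\Nm\alpha)$, and replace $g$ by $g_hgg_h^{-1}$. This multiplies the measure by $|\Nm\alpha|^{-1}$. So \eqref{eq:m4} gives, locally and globally,
\begin{equation}\label{eq:torus}
\Lambda(t(\alpha);\varphi,W)=\int_{N\backslash G}\Fc(\omega(g)\varphi)(e;\alpha)\,W(t(\Nm\alpha)g)\,dg .
\end{equation}

\begin{proposition}\label{prop:unram}
Let $v$ be good and $\Lambda_v^0=\Lambda(\cdot;\varphi_v^0,W_{\Xi_v^0})$. Then $\Lambda^0_v(1)=1$. We have $\Lambda_v^0=W_{\phi_v^0}$ if and only if $r_\chi(\frob_\fp)$ and $r_\rho(\frob_\fp)$ have the same eigenvalues for all $\fp\mid v$.
\end{proposition}

\begin{proof}
Let $\xi_1,\xi_2$ be the eigenvalues of $r_\rho(\frob_v)$, and let $n=\ord_v\Nm\alpha$. The set $e\,m(\varpi^{-j})G(\Oc_v)$ has volume $q^{-2j}$. By \eqref{eq:iwasawa}, \eqref{eq:torus} and the analogue of \eqref{eq:spherical} for $\rho$,
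\[
\Lambda^0_v(t(\alpha))=|\Nm\alpha|^{1/2}\sum_{j\ge0,\ \alpha\in\varpi^j\Oc_{E,v}}\big(\chi_{E/k}(\varpi)\xi_1\xi_2\big)^jH_{n-2j}(\xi_1,\xi_2).
\]
According as $v$ is split or inert in $E$, apply the identity
\[
\sum_{j=0}^{\min(n_1,n_2)}(\xi_1\xi_2)^jH_{n_1+n_2-2j}=H_{n_1}H_{n_2}
\quad\text{or}\quad
\sum_{j=0}^{n_1}(-\xi_1\xi_2)^jH_{2n_1-2j}=H_{n_1}(\xi_1^2,\xi_2^2).
\]
We obtain the right side of \eqref{eq:spherical} with $r_\rho$ in place of $r_\chi$. Since $H_1$ and $H_2$ determine the eigenvalues, the condition is necessary.

If it holds, the two functions agree on the torus and have the same central character. Both are $\psi_E$-Whittaker functions, by \eqref{eq:m2}, and both are right invariant under $\GL_2(\Oc_{E,v})$, by \eqref{eq:equiv}. They are therefore equal, by the Iwasawa decomposition.
\end{proof}

\section{Twisted Siegel-Weil formulas}\label{sec:TSW}

\subsection{Matching on the torus}
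For a finite set $S$ of places of $k$, let $\GL_2(\A_E^S)$ be the group of elements whose components at $S$ are trivial.

\begin{lemma}\label{lem:rigid}
Let $D$ be a smooth function on $\GL_2(E)\backslash\GL_2(\A_E)$ that is right invariant under an open subgroup of the finite adelic points. Suppose that $D_N(m(b)h)=|b|^2D_N(h)$ for $b\in\A^\times$. If, for some finite set $S$,
\[
W_D(t(\alpha)h)=0\qquad\text{for all }\alpha\in E^\times,\ h\in\GL_2(\A_E^S),
\]
then $D=0$.
\end{lemma}

\begin{proof}
We may enlarge $S$ to contain a finite place $u$. For $h\in\GL_2(\A_E^S)$, the function $b\mapsto D(n(b)h)$ is constant. Hence $D(hn(b))=D(h)$ for $b\in E_u$. By weak approximation, $\GL_2(E)\GL_2(\A_E^S)$ is dense in $\GL_2(\A_E)$. So this equality holds for all $h$.

The stabilizer of $D$ in $G(E_u)$ is thus open and contains $N(E_u)$. In each factor $G(E_\fp)$ it contains an element with non-zero lower left entry, hence an antidiagonal element, hence the opposite unipotent group. So it is all of $G(E_u)$. This subgroup is normal in $\GL_2(\A_E)$, so $D$ is also left invariant under it.

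Left invariance under $N(E_u)$ forces $W_D=0$, that is, $D=D_N$. Then $D(h)=D(m(b)h)=|b|^2D(h)$ for all $b\in k_u^\times$. Hence $D=0$.
\end{proof}

Next we prescribe compactly supported values on the torus. Let $\Ec\subset E_\infty^\times$ be the finite group of elements with components $\pm1$ at the real places and $1$ at the complex places.

\begin{lemma}\label{lem:elem}\
\begin{enumerate}
\item Let $v$ be finite and $\Phi\in C_c^\infty(E_v^\times)$. Let $A_v$ be a set of representatives of $k_v^\times/\Nm F_v^\times$, and put $W=W_{\Xi^{(d)},A_v}$. Let $\Gamma(\varpi^c)\subset G(\Oc_v)$ be the principal congruence subgroup. Suppose that
\begin{equation}\label{eq:cd}
\begin{gathered}
|\ord_v(\Nm\alpha/a)|\le d\ \text{ whenever }\Phi(\alpha)\neq0\text{ and }a\in A_v,\\
\Gamma(\varpi^c)\text{ fixes }W\text{ under right translation and fixes }\Phi\text{ under }\omega_0 .
\end{gathered}
\end{equation}
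Then $\Lambda(t(\alpha);\varphi_\Phi^{(c)},W)=|\Nm\alpha|^{1/2}\Phi(\alpha)$ for all $\alpha\in E_v^\times$.
\item There are $\Xi_\infty$, $A_\infty$ and a neighborhood $\mathcal U$ of $\Ec$ in $E_\infty^\times$ with the following property. Every function in $C_c^\infty(\mathcal U)$ has the form $\alpha\mapsto\Lambda(t(\alpha);\varphi,W_{\Xi_\infty,A_\infty})$ for some $\varphi\in\Sc(V_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B=e+\varpi^c\Oc_v^2=e\,\Gamma(\varpi^c)$. Its volume is $q^{-2c}(1-q^{-2})^{-1}$. Integrating \eqref{eq:elem} over $x$ gives
\[
\Fc\varphi_\Phi^{(c)}(\eta;z)=\mathrm{vol}(B)^{-1}\cha(B)(\eta)\,\Phi(z).
\]
By \eqref{eq:m1} and \eqref{eq:cd}, the integral \eqref{eq:torus} equals $\Phi(\alpha)W(t(\Nm\alpha))$.

Now $O_\rho(y,\Xi^{(d)})$ is the volume of $\{\lambda\in\Omega_d:\Nm\lambda=y\}$. This is $1$ if $y$ is a norm and $|\ord_vy|\le d$, and it is $0$ otherwise. Exactly one $a\in A_v$ makes $\Nm\alpha/a$ a norm from $F_v$. So \eqref{eq:heckeW} gives $W(t(\Nm\alpha))=|\Nm\alpha|^{1/2}$ on the support of $\Phi$.

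(2) Take $A_\infty=\Nm\Ec$. Take $\Xi_\infty$ supported close to $1$, with $O_\rho(1,\Xi_\infty)\ne0$. By \eqref{eq:heckeW}, the function $W=W_{\Xi_\infty,A_\infty}$ has no zero on $t(\Nm\Ec)$.

For $\eta$ near $e$ put $g_\eta=\smat{1/\eta_2}{0}{\eta_1}{\eta_2}$, so that $eg_\eta=\eta$. Let $\delta\ge0$ be a smooth function of integral one, supported close to $e$. Then the smooth function
\[
Y(\alpha)=\int\delta(\eta)\,W(t(\Nm\alpha)g_\eta)\,d\eta
\]
has no zero on some neighborhood $\mathcal U$ of $\Ec$. Given $\Phi\in C_c^\infty(\mathcal U)$, define $\varphi$ by
\[
\Fc\varphi(\eta;\cdot)=\delta(\eta)\,\omega_0(g_\eta)^{-1}(\Phi/Y).
\]
It is a Schwartz function, because $\omega_0$ acts smoothly on $\Sc(E_\infty)$. By \eqref{eq:m1} and \eqref{eq:torus}, we get $\Lambda(t(\alpha);\varphi,W)=\Phi(\alpha)$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $(\chi,\rho)$ be compatible, and let $v$ be finite or $\infty$. Let $W'$ be a right translate of some $W_{\phi_v}$, and let $\Lambda'=\Lambda(\cdot;\varphi_v,W_{\Xi_v,A_v})$. If $W'$ and $\Lambda'$ agree on $t(E_v^\times)$, then they agree on $\GL_2(E_v)$.
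\end{proposition}

\begin{proof}
Let $S$ consist of $v$, $\infty$ and the finite places that are not good. For $u\in S\setminus\{v\}$, choose $\phi_u$ supported close to $1$, with $\phi_u(\bar\beta)\chi(\beta)\ge0$ and $\phi_u(1)>0$. By \eqref{eq:kirillov}, the function $W_{\phi_u}(t(\cdot))$ is smooth, supported close to $1$, and non-zero at $1$. Lemma \ref{lem:elem} provides a local lift $\Lambda_u$ with the same restriction to the torus. For $u\notin S$ use the characteristic functions. Then $\Lambda_u^0=W_{\phi^0_u}$, by Proposition \ref{prop:unram}.

These data define a translate $\theta$ of a twisted theta integral and a Doi-Naganuma lift $I$, with
\[
W_\theta=W'\prod_{u\ne v}W_{\phi_u},\qquad W_I=\Lambda'\prod_{u\ne v}\Lambda_u .
\]
By Proposition \ref{prop:unfold} and the cuspidality of $\theta$, Lemma \ref{lem:rigid} applies to $\theta-I$. So $\theta=I$. Now restrict $W_\theta=W_I$ to $\GL_2(E_v)$, and use that $W_{\phi_u}(1)=\Lambda_u(1)\ne0$ for $u\neq v$.
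\end{proof}

\subsection{Matching ramified parts}
In this subsection $v$ is any finite place.

\begin{lemma}\label{lem:partition}
For every $\phi_v\in\Sc(K_v)$ we have $O_\chi(\cdot,R\phi_v)\in C_c^\infty(E_v^\times)$ and
\begin{equation}\label{eq:partition}
\phi_v=\sum_J\omega(w_J)^{-1}R\,\omega(w_J)\phi_v .
\end{equation}
\end{lemma}

\begin{proof}
We have $T_\fp=\pm\omega(m(\varpi_\fp))$. So conjugation by $\omega(w_J)$ inverts $T_\fp$ if $\fp\in J$, and fixes it otherwise. By \eqref{eq:R1} and \eqref{eq:R2}, inverting $T_\fp$ turns $R_\fp$ into $1-R_\fp$. Hence \eqref{eq:partition} is the expansion of $\prod_\fp\big(R_\fp+(1-R_\fp)\big)=1$.

For a prime $\mathfrak P\mid\fp$ of $K$, let $D_{\mathfrak P}$ be the operator on $\Sc(K_v)$ that multiplies the variable in $K_{\mathfrak P}$ by $\varpi_\fp$. We compute in the commutative algebra generated by the operators $D_{\mathfrak P}^{\pm1}$.

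If $\fp$ does not split, then $D_{\mathfrak P}=q_\fp T_\fp$. The expression \eqref{eq:R1} vanishes at $T_\fp=q_\fp^{-1}$, so it is divisible by $D_{\mathfrak P}-1$.

If $\fp$ splits, call the two operators $D_1$ and $D_2$, so that $q_\fp T_\fp=D_1D_2$. Multiplying out, one checks that
\[
R_\fp=\big(q_\fp T_\fp-s+q_\fp^{-1}T_\fp^{-1}\big)\,
\frac{(q_\fp+q_\fp^{-1})(q_\fp T_\fp^{-1}-q_\fp^{-1}T_\fp)+s(q_\fp-q_\fp^{-1})}{2(q_\fp-q_\fp^{-1})\big((q_\fp+q_\fp^{-1})^2-s^2\big)} .
\]
A change of variable in \eqref{eq:orbital} gives $O_\chi(\alpha,D_1D_2^{-1}\phi_v)=\zeta\,O_\chi(\alpha,\phi_v)$ for all $\phi_v$. So, as far as orbital integrals are concerned, we may compute modulo $D_1D_2^{-1}-\zeta$. The first factor of $R_\fp$ then becomes
\[
D_1D_2-D_1D_2^{-1}-D_1^{-1}D_2+D_1^{-1}D_2^{-1}=(D_1-D_1^{-1})(D_2-D_2^{-1}),
\]
which is divisible by $(D_1-1)(D_2-1)$.

Therefore $R\phi_v$ has the same orbital integrals as a function in the image of $\prod_{\mathfrak P\mid v}(D_{\mathfrak P}-1)$. Such a function vanishes whenever one coordinate is zero. So it lies in $C_c^\infty(K_v^\times)$, and its orbital integral lies in $C_c^\infty(E_v^\times)$.
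\end{proof}

\begin{proposition}\label{prop:finite}
Let $(\chi,\rho)$ be compatible, and let $\varphi_v,\Xi_v,A_v$ be as in Theorem \ref{thm:explicit}(2). Then $W_{\phi_v}=\Lambda(\cdot;\varphi_v,W_{\Xi_v,A_v})$ on $\GL_2(E_v)$.
\end{proposition}

\begin{proof}
Put $\phi_J=R\,\omega(w_J)\phi_v$ and $W=W_{\Xi_v,A_v}$. By Lemma \ref{lem:partition}, $\Phi_J\in C_c^\infty(E_v^\times)$. By \eqref{eq:kirillov} and Lemma \ref{lem:elem}(1), both $W_{\phi_J}$ and $\Lambda(\cdot;\varphi^{(c)}_{\Phi_J},W)$ take the value $|\Nm\alpha|^{1/2}\Phi_J(\alpha)$ at $t(\alpha)$. By Proposition \ref{prop:local} they are equal. Then \eqref{eq:partition} and \eqref{eq:equiv} give
\[
W_{\phi_v}(h)=\sum_JW_{\phi_J}(hw_J^{-1})=\sum_J\Lambda\big(h;L(w_J)^{-1}\varphi^{(c)}_{\Phi_J},W\big)=\Lambda(h;\varphi_v,W).\qedhere
\]
\end{proof}

\begin{remark}
The lift $I_a$ does not change if $\varphi_v\otimes\Xi_v$ is averaged over $G(\Oc_v)$ in the Weil representation of $V_v\oplus(F_v,a_v\Nm)$. This average is a finite sum. So \eqref{eq:explicit} also yields explicit matching vectors that are $G(\Oc_v)$-invariant, as sought in \cite[Section 5.2]{Zhang}.
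\end{remark}

\subsection{Matching archimedean parts}

\begin{proposition}\label{prop:arch}
Let $(\chi,\rho)$ be compatible, and let $W=W_{\Xi_\infty,A_\infty}$ be as in Lemma \ref{lem:elem}(2). For every $\phi_\infty\in\Sc(K_\infty)$ there is $\varphi_\infty\in\Sc(V_\infty)$ with $W_{\phi_\infty}=\Lambda(\cdot;\varphi_\infty,W)$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the Whittaker model of the irreducible Casselman-Wallach representation $\pi_{\chi,\infty}$. Let $\Pi_0$ be the subspace of those elements of $\Pi$ that have the form $\Lambda(\cdot;\varphi,W)$. The group $G(E_\infty)$ acts on $\Sc(V_\infty)$ smoothly and with moderate growth, and $\Lambda$ is continuous and equivariant in $\varphi$. So $\Pi_0$ is stable under $G(E_\infty)$ and $\Sc(G(E_\infty))$.

Choose $\phi_1$ supported close to $1$, with $W_{\phi_1}(1)\ne0$. By Lemma \ref{lem:elem}(2) and Proposition \ref{prop:local}, the space $\Pi_0$ contains $W_{\phi_1}(\cdot\,t(\epsilon))$ for every $\epsilon\in\Ec$. Let $\Mm\subset\Pi_0$ be the module that these functions generate under $G(E_\infty)$ and $\Sc(G(E_\infty))$. The center, $G(E_\infty)$ and $t(\Ec)$ generate $\GL_2(E_\infty)$, so $\Mm$ is stable under $\GL_2(E_\infty)$. By Lemma \ref{lem:CW}, $\Mm=\Pi$.
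\end{proof}

Now let $K/E$ be a CM extension, let $(\chi,\rho)$ be compatible, and let $v$ be one real place of $k$. Then $E_v=\R^2$. By \eqref{eq:compatible}, we can identify $K_v$ with $\C^2$ so that both components of $\chi_v$ are
\begin{equation}\label{eq:archchar}
\beta\longmapsto\mu(\beta\bar\beta)\big(\beta/\sqrt{\beta\bar\beta}\big)^\ell,
\end{equation}
where $\ell\geq0$ and $\mu$ is a character of $\R_{>0}$.

If $F_v=\C$, we may assume that $\rho_v$ is also given by \eqref{eq:archchar}. We then put $\Xi_v(\lambda)=\lambda^\ell e^{-2\pi\lambda\bar\lambda}$. If $F_v=\R^2$, then $\ell=0$, and we may assume that $\rho_v(\lambda)=\mu(|\lambda_1\lambda_2|)\sgn\lambda_1$. We then put $\Xi_v(\lambda)=\frac12(\lambda_1+\lambda_2)e^{-\pi(\lambda_1^2+\lambda_2^2)}$. Let
\begin{align*}
\phi^\ell(x_1,x_2)&=(x_1x_2)^\ell e^{-2\pi(x_1\bar x_1+x_2\bar x_2)},\\
\varphi^\ell(x,y,z)&=2^{-\ell}\big(z_1+z_2-i(x-y)\big)^{\ell+1}e^{-\pi(x^2+y^2+z_1^2+z_2^2)}.
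\end{align*}
The function $W_{\phi_v}$ depends only on the component of $\phi_v$ that transforms like $\phi^\ell$ under $K_v^1$. If $\phi_v$ is a polynomial times the Gaussian, this component is $P(x_1\bar x_1,x_2\bar x_2)\phi^\ell$ for a polynomial $P$.

\begin{proposition}\label{prop:CM}
With this notation, $W_{\phi_v}$ and $\Lambda(\cdot;\varphi_v,W_{\Xi_v})$ agree on $t(E_v^\times)$, where
\[
\varphi_v=P(\partial_1,\partial_2)\varphi^\ell,\qquad
\partial_1=\frac{z_1\partial_x+y\partial_{z_2}}{-2\pi i},\qquad
\partial_2=\frac{z_2\partial_x+y\partial_{z_1}}{-2\pi i}.
\]
Their products over the real places of $k$ agree on $\GL_2(E_\infty)$.
\end{proposition}

For $P=1$ this is the classical Doi-Naganuma kernel; compare \cite{Kudla78} and, for $\ell=0$, \cite[Section 5.3]{Zhang}.

\begin{proof}
The operators $x_j\bar x_j$ and $\partial_j$ are the derivatives $\frac1{2\pi i}\frac{\partial}{\partial b_j}$ of $\omega(n(b))$ and $L(n(b))$ at $b=0$. Both multiply the value at $t(\alpha)$ by $\alpha_j$. So we may assume that $P=1$.

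In both cases for $F_v$, we have $W_{\Xi_v}(t(y))=\mu(y)y^{(\ell+1)/2}e^{-2\pi y}$ for $y>0$, and $W_{\Xi_v}(t(y))=0$ for $y<0$. For $F_v=\R^2$, this follows by substituting $u=\lambda_1-y/\lambda_1$ in the orbital integral. In the same way, $W_{\phi^\ell}(t(\alpha))$ equals
\begin{equation}\label{eq:holom}
\mu(\Nm\alpha)(\Nm\alpha)^{(\ell+1)/2}e^{-2\pi\tr\alpha}
\end{equation}
if $\alpha_1,\alpha_2>0$, and it vanishes otherwise.

Put $\gamma(u)=(-\frac1{2\pi}\frac d{du})^{\ell+1}e^{-\pi u^2}$. Differentiating the Fourier transform of the Gaussian gives
\[
\Fc\varphi^\ell(0,r;z)=2^{-\ell}e^{2\pi r\tr z+2\pi\Nm z}\,\gamma(r+\tr z).
\]
The functions $\Xi_v$ and $\varphi^\ell$ have the opposite $\SO_2(\R)$-weights $\pm(\ell+1)$. So \eqref{eq:torus} reduces to an integral over $m(b)$, $b>0$, with measure $b^{-3}db$. It vanishes if $\Nm\alpha<0$. If $\Nm\alpha>0$, put $T=\tr\alpha$. By \eqref{eq:iwasawa}, the integral is $2^{-\ell}\mu(\Nm\alpha)(\Nm\alpha)^{(\ell+1)/2}e^{2\pi T}$ times
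\[
\int_0^\infty b^{\ell}\gamma(b^{-1}+bT)\frac{db}b
=\Big(\frac{-1}{2\pi}\frac d{dT}\Big)^{\ell+1}\int_0^\infty e^{-\pi(u+T/u)^2}du
=\Big(\frac{-1}{2\pi}\frac d{dT}\Big)^{\ell+1}\frac{e^{-2\pi(T+|T|)}}2 .
\]
The last expression is $2^\ell e^{-4\pi T}$ for $T>0$ and $0$ for $T<0$. This gives \eqref{eq:holom}, with the same support. The final assertion follows from Proposition \ref{prop:local}.
\end{proof}

\subsection{Base change of Jacquet-Langlands correspondence}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By Propositions \ref{prop:unfold}, \ref{prop:unram}, \ref{prop:finite}, \ref{prop:arch} and \ref{prop:CM}, the two sides of \eqref{eq:TSW} have the same Whittaker function. By Lemma \ref{lem:rigid} they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(2)$. Write $\phi$ as a finite sum of pure tensors. Choose a finite set $S$ outside which all places are good and all factors are $\phi_v^0$. At each finite $v\in S$, use Proposition \ref{prop:finite} with the same $d$ and $A_v$ for all summands. At $\infty$ use Proposition \ref{prop:arch}. Then $\Xi$ and $A$ are the same for all summands. Add the resulting functions $\varphi$ and conclude as in the previous proof.

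$(2)\Rightarrow(3)$ and $(4)\Rightarrow(3)$. These hold because some $\theta_\chi(\cdot,\phi)$ is non-zero, by \eqref{eq:kirillov}.

$(3)\Rightarrow(1)$. A non-zero cusp form has a non-zero Whittaker function. For large $S$, this function factors both as $W_S\prod_{v\notin S}W_{\phi_v^0}$ and as $\Lambda_S\prod_{v\notin S}\Lambda_v^0$. All factors outside $S$ take the value $1$ at the identity. So $W_{\phi_v^0}=\Lambda_v^0$ for $v\notin S$. Now apply Proposition \ref{prop:unram} and (W1).

$(1)\Rightarrow(4)$. Let $I=I(\cdot,\varphi,f)$ with $f=\theta_{\rho,a}(\cdot,\Xi)$. We first show that $I$ is cuspidal. Suppose $I_N(h)\neq0$. By \eqref{eq:constant}, a translate of $f$ pairs non-trivially on $[G]$ with a theta series of $(E,-\Nm)$.

Let $v$ be a good place that is inert in $E$. The $G(\Oc_v)$-invariants of $\omega_0$ are spanned by $\cha(\Oc_{E,v})$. Evaluation at $0$ sends this vector to the spherical vector of the representation of $G(k_v)$ induced from $\chi_{E/k}$. So, for almost all inert $v$, the theta series is an eigenfunction of the spherical Hecke algebra of $G(k_v)$ with parameter $-1$. The form $f$ is an eigenfunction with parameter $\xi_1/\xi_2$, the ratio of the eigenvalues of $r_\rho(\frob_v)$. The Hecke operators are symmetric for the pairing. Hence $r_\rho(\frob_v)$ has trace zero for almost all inert $v$. By (W1), $r_\rho\cong r_\rho\otimes\chi_{E/k}$. Then $\Res_Er_\rho\cong r_\chi$ is reducible, which is a contradiction.

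The function $I$ has a unitary central character. It has uniform moderate growth, because its derivatives along $G(E_\infty)$ only change $\varphi$. Being cuspidal, it decreases rapidly together with all its derivatives. So it is a smooth vector in the cuspidal $L^2$-space. Let $\mathcal T$ be a spherical Hecke operator at a place outside a large finite set, with eigenvalue $\lambda_{\mathcal T}$ on $\pi_\chi$. By Proposition \ref{prop:unram}, $\mathcal TI-\lambda_{\mathcal T}I$ has Whittaker function zero, so it vanishes. By multiplicity one and strong multiplicity one for $\GL_2$ \cite{JL70,PS79}, we get $I\in\pi_\chi$.

Thus $\Theta(\pi_\rho)$ is a $\GL_2(\A_E)$-stable subspace of $\pi_\chi=\pi_{\chi,\infty}\otimes\pi_{\chi,f}$, and it is non-zero by (2). As $\pi_{\chi,f}$ is irreducible and admissible, this subspace has the form $\Mm\otimes\pi_{\chi,f}$. It is also stable under $\Sc(G(E_\infty))$. Lemma \ref{lem:CW} gives $\Mm=\pi_{\chi,\infty}$.
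\end{proof}

\begin{remark}\label{rem:scaling}
If $K/k$ is not Galois, no single finite set $A$ works for all $\phi$, even on $G(\A_E)$. By \eqref{eq:torus}, the Fourier coefficient of $I_a$ of index $\alpha\in E^\times$ vanishes on $G(\A_E)$ unless $\Nm\alpha\in a\Nm\A_F^\times$. On the other hand, for every $\beta\in K^\times$, some $\theta_\chi(\cdot,\phi)$ has a non-zero coefficient of index $\beta\bar\beta$ at $h=1$.

There are infinitely many places $v$ whose Frobenius class contains the generator of $\Gal(M/K)$. Such a place is inert in $F_K$, and $\ord_v\Nm_{K/k}\beta$ is odd for a suitable $\beta$. So $\Nm_{K/k}K^\times$ meets infinitely many cosets of $\Nm\A_{F_K}^\times$. In particular, \cite[Theorem 1.1]{Zhang} has to be read as allowing sums over scalings of the quadratic space $F$.
\end{remark}

\subsection{The remaining characters}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
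Let $\theta=\theta_\chi(\cdot,\phi)$ and $I=\sum_iI(\cdot,\varphi_i,f_i)$. Below, $v=\fp_1\fp_2$ is a place of $k$ that splits in $E$ and lies outside a large finite set. In particular, $\phi$ and all $\varphi_i$ have the components $\phi_v^0$ and $\varphi_v^0$ at $v$.

Consider the maps $z\mapsto z'$ and $z\mapsto uz$, where $u\in\Oc_{E,v}^\times$ has norm one. They are isometries of $V_v$ that fix $\varphi_v^0$, and they commute with $\Fc$. Hence, for $g\in G(k_v)$,
\begin{equation}\label{eq:sym}
\Fc(\omega(g)\varphi_v^0)(\eta;z)=\Fc(\omega(g)\varphi_v^0)(\eta;uz').
\end{equation}

Suppose that $\theta=I\ne0$. Choose $h$ with $W_\theta(h)\ne0$ and with trivial components at almost all places. By \eqref{eq:equiv}, \eqref{eq:torus} and \eqref{eq:sym},
\[
W_I(t(\alpha)h)=W_I(t(\alpha')h),\qquad\alpha\in E_v^\times .
\]
Take $\alpha=(\varpi,1)$ and use \eqref{eq:spherical}. We find that $r_\chi(\frob_{\fp_1})$ and $r_\chi(\frob_{\fp_2})$ have the same trace. At primes fixed by $\sigma$, the representations $r_\chi$ and $r_\chi^\sigma$ automatically have the same Frobenius trace. So $r_\chi\cong r_\chi^\sigma$, by (W1). Since $r_\chi$ is irreducible and $E/k$ is cyclic, $r_\chi$ extends to the Weil group of $k$. By Lemma \ref{lem:galois}, the extension has the form $r_\rho$. Thus $\chi$ belongs to a compatible pair.

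Now let $K/k$ be non-Galois, and suppose only that $\theta$ and $I$ have the same non-zero restriction to $G(\A_E)$. Then their Fourier coefficients agree on $G(\A_E)$. Choose $\alpha\in E^\times$ and $h\in G(\A_E)$ with $W_\theta(t(\alpha)h)\ne0$, where $h$ has trivial components at almost all places. Take $v$ as above, such that $h_v=1$ and $\alpha$ is a unit at $v$. For $b\in E_v^\times$, formulas \eqref{eq:m3}, \eqref{eq:equiv}, \eqref{eq:torus} and \eqref{eq:sym} with $u=\alpha/\alpha'$ give
\[
W_I(t(\alpha)m(b)h)=W_I(t(\alpha)m(b')h).
\]
Take $b=(\varpi,1)$, and let $\xi_1,\xi_2$ be the eigenvalues of $r_\chi(\frob_{\fp_1})$. By \eqref{eq:spherical},
\[
\frac{W_\theta(t(\alpha)m(b)h)}{W_\theta(t(\alpha)h)}=\frac{H_2(\xi_1,\xi_2)}{q\,\xi_1\xi_2}=q^{-1}\tr\Ad r_\chi(\frob_{\fp_1}).
\]
The same formula holds for $b'$ and $\fp_2$. By (W1), the representation $\Ad r_\chi=\chi_{K/E}\oplus\Ind_K^E\chi^-$ is therefore $\sigma$-invariant. As $\chi_{K/E}^\sigma\ne\chi_{K/E}$, the character $\chi_{K/E}^\sigma$ occurs in $\Ind_K^E\chi^-$. By Frobenius reciprocity and \eqref{eq:tau}, we conclude that $\chi^-=\chi_{M/K}$.
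\end{proof}

\end{document}
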